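\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hdet}{\widehat{\det}\,}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Meng's estimates]{A short proof of Meng's estimates for fibrations over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

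\begin{abstract}
We give a short proof of Meng's bounds for the Iitaka dimension of the determinant of a pluricanonical pushforward to an abelian variety. It uses neither Hodge modules, nor the Campana--P\u aun theorem, nor the Chen--Jiang decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to give a shorter and more elementary proof of the following theorem of Meng \cite[Theorem 1.1]{Men22}.

\begin{thm}\label{main}
Suppose that $f\colon X\to A$ is a fibration, with $X$ a smooth complex projective variety and $A$ an abelian variety, and that $f$ is smooth over a nonempty Zariski open set $V\subseteq A$. For every integer $m\ge1$,
$$\kappa(V)\ge\kappa(A,\hdet f_*\omega_X^{\otimes m})\ge\dim V^0(A,f_*\omega_X^{\otimes m}),$$
and the second inequality is an equality when $m>1$.
\end{thm}

Here $\kappa(V)$ is the log Kodaira dimension and $\widehat{\det}$ is the double dual of the top exterior power. For a coherent sheaf $\cF$ on $A$ we write
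$$V^i(A,\cF)=\{\alpha\in\Pic^0(A)\mid H^i(A,\cF\otimes\alpha)\ne0\}.$$
If $f_*\omega_X^{\otimes m}=0$, the last two terms in the theorem are read as $-\infty$.

The proof in \cite{Men22} rests on three deep results. The first is the hyperbolicity theorem of Popa and Schnell \cite{PS17}, which depends on Hodge modules and on the work of Campana and P\u aun \cite{CP19}. The second is the Chen--Jiang decomposition of $f_*\omega_X^{\otimes m}$ \cite{CJ18, PPS17, LPS20, Men21}. The third is the subadditivity theorem of Cao and P\u aun \cite{CP17}. We use none of them. Two observations take their place.

The first observation gives the upper bound by $\kappa(V)$. Following Viehweg and Zuo \cite{VZ01}, we take a root of a pluricanonical form on a cyclic cover $Y$ of $X$, and apply the Higgs field until we reach its kernel. The difficulty in this method is that $Y\to A$ has new singular fibers over $V$. They are usually controlled by canonical extensions or by Hodge modules. But the class that we obtain is represented by a single differential form on $Y$ which is \emph{smooth across the new singular fibers}. Its Hodge norm is therefore bounded near them, and the maximum principle finishes the argument (Theorem \ref{smooth}). No theory of degenerations of Hodge structures is needed.

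The second observation concerns the determinant. To compute it one does not have to split the sheaf. A decomposition in the Grothendieck group suffices, and this is a formal consequence of Fourier--Mukai inversion (Lemma \ref{det}). The positivity that an ample summand would provide comes just as well from a nonzero map out of an ample bundle, which is also formal (Lemma \ref{ample}).

Several parts of the argument have precedents. The statement of Theorem \ref{smooth} follows from \cite[Theorem B]{MP21}, and we claim only the proof. For smooth $f$ and an ample twist it follows from \cite[Theorem 2.1]{PS14a}, which Villadsen \cite{Vil22} reproved using Higgs bundles. The negativity of the kernel of a Higgs field goes back to Griffiths and Zuo \cite{Gri70, Zuo00}. The closest analytic work is that of Berndtsson, P\u aun and Wang \cite{BPW22}. They use representatives on the total space and extend $L^2$-metrics on such kernels, without cyclic covers but under curvature hypotheses suited to canonically polarized and Calabi--Yau families. The recent preprint \cite{Ope26} treats smooth families over arbitrary bases, and handles the new singular fibers through Schmid's extension.

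On the algebraic side, Lemma \ref{det} is a relative form of the unipotency argument in \cite[\S4]{HPS18}. Our use of ampleness in Theorem \ref{structure}(i) and (ii) is modeled on \cite{MP21, Men22}, and part (iii) is a variant of the vanishing argument of \cite{CH04} and \cite[\S11]{HPS18}. The final restriction to a translate of an abelian subvariety appears in \cite{MP21}.

Section \ref{prelim} states the results that we quote. They are the two basic generic vanishing theorems for pluricanonical bundles, and classical theorems of Koll\'ar, Mukai, Griffiths and Grauert--Remmert. Everything else is proved in Section \ref{results}.

\section{Preliminaries}\label{prelim}

All varieties are complex. By a \emph{fibration} we mean a surjective morphism of projective varieties whose fibers are connected. Fibrations between abelian varieties are taken to be homomorphisms.

We use three standard facts about an abelian variety $A$ (see \cite[Chapters 3 and 4]{BL04}). A nef line bundle on $A$ has a smooth metric with semipositive curvature. A line bundle of positive degree on every curve is ample. An effective divisor is the pullback of an ample divisor under a fibration onto an abelian variety, possibly a point.

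\begin{thm}\label{gv}
Let $f\colon X\to A$ be a fibration, with $X$ smooth and $A$ abelian, and let $\cF=f_*\omega_X^{\otimes m}$ with $m\ge1$.
\begin{enumerate}
\item[(i)] The sheaf $\cF$ is nef, and $V^i(A,\cF)\subseteq V^0(A,\cF)$ for all $i$.
\item[(ii)] The set $V^0(A,\cF)$ is a finite union of translates of abelian subvarieties by torsion points.
\end{enumerate}
\end{thm}

Indeed, $\cF$ is a GV-sheaf by \cite[Theorem 1.10]{PS14b}, and every GV-sheaf has the properties in (i) by \cite[Theorem 4.1]{PP11} and \cite[Corollary 3.2]{Hac04}. Part (ii) is the extension of Simpson's theorem \cite{Sim93} due to Chen--Hacon, Lai and Siu; see \cite[Theorem 4.1]{HPS18}.

\begin{thm}[{\cite[Corollary 10.15]{Kol95}}]\label{kollar}
Let $g\colon X\to B$ be a surjective morphism of smooth projective varieties. Let $M$ be a divisor with $M\sim_{\Q}K_X+\Delta+g^*H$, where $H$ is an ample $\Q$-divisor and $\Delta$ is a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^i(B,g_*\cO_X(M))=0$ for $i>0$.
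\end{thm}

Let $\cP_A$ be the normalized Poincar\'e bundle on $A\times\hat A$, where $\hat A=\Pic^0(A)$.

\begin{thm}[{\cite[Theorem 2.2 and Proposition 3.11]{Muk81}}]\label{mukai}
The functors
$$\Phi=R\pr_{2*}(\pr_1^*(-)\otimes\cP_A),\qquad \Psi=R\pr_{1*}(\pr_2^*(-)\otimes\cP_A^{-1})[\dim A]$$
are inverse equivalences between $D^b(A)$ and $D^b(\hat A)$. If $\Theta$ is an ample line bundle on $\hat A$, then $R\pr_{1*}(\pr_2^*\Theta\otimes\cP_A)$ is a vector bundle whose dual is ample.
\end{thm}

By cohomology and base change, $\Phi(\cF)$ is supported in $\bigcup_iV^i(A,\cF)$. In particular, $V^0(A,\cF)$ is nonempty in Theorem \ref{gv} whenever $\cF\neq0$.

Next we recall the Higgs field. Let $g\colon Y\to U$ be a smooth projective morphism of smooth varieties, of relative dimension $n$. Let $\cM$ be a line bundle on $Y$ and $\xi$ a vector field on $U$. Tensor the sequence
$$0\to g^*\Omega_U^1\otimes\Omega_{Y/U}^{a-1}\to\Omega_Y^a/(g^*\Omega_U^2\wedge\Omega_Y^{a-2})\to\Omega_{Y/U}^a\to0$$
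with $\cM$, take the connecting map, and contract with $\xi$. This gives
$$\theta_\xi\colon H^b(Y,\Omega^a_{Y/U}\otimes\cM)\to H^{b+1}(Y,\Omega^{a-1}_{Y/U}\otimes\cM).$$
The construction is natural: it commutes with shrinking $U$, with pullback along morphisms of smooth families over $U$, and with morphisms $\cM\to\cM'$.

For $\cM=\cO_Y$, the induced maps on the Hodge bundles $R^kg_*\Omega^{n-k}_{Y/U}$ form the Higgs field, that is, the graded Gauss--Manin connection \cite[\S1.4]{Kat72}. Fix a K\"ahler form on $Y$ coming from a projective embedding. The Higgs field preserves primitive classes, and the Hodge norm of a primitive class on a fiber $Y_t$ is the $L^2$-norm of its harmonic representative.

\begin{thm}[{\cite[Theorem 5.2]{Gri70}}]\label{griffiths}
Let $u\neq0$ be a local holomorphic section of the primitive part of $R^kg_*\Omega^{n-k}_{Y/U}$ such that $\theta_\xi u=0$ for all $\xi$. Then $\log\|u\|^2$ is plurisubharmonic.
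\end{thm}

This is immediate from Griffiths' formula, by which the curvature of the Hodge bundle on $u$ in the direction $\xi$ is $\|\theta_\xi u\|^2-\|\theta_\xi^*u\|^2$.

\begin{thm}[\cite{GR56}]\label{extension}
Let $Z$ be a nowhere dense analytic subset of a complex manifold, and $\varphi$ a plurisubharmonic function on its complement. If $\varphi$ is locally bounded above near $Z$, or if $\codim Z\ge2$, then $\varphi$ has a plurisubharmonic extension across $Z$.
\end{thm}

\section{Main results}\label{results}

We begin with two consequences of Mukai's theorem. In both, $p\colon A\to B$ is a fibration of abelian varieties and $\cF$ is a nonzero torsion-free coherent sheaf on $A$.

\begin{lemma}\label{det}
If all $V^i(A,\cF)$ lie in a finite union of translates $Z_j=\alpha_j\otimes p^*\Pic^0(B)$ with $\alpha_j$ torsion, then a positive power of $\hdet\cF$ is the pullback of a line bundle on $B$.
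\end{lemma}

\begin{proof}
The cohomology sheaves of $\Phi(\cF)$ are supported in $\bigcup Z_j$. So they have finite filtrations in which each quotient is a coherent sheaf on one of the $Z_j$. On $A\times Z_j\cong A\times\hat B$, the bundle $\cP_A$ restricts to $\pr_1^*\alpha_j\otimes(p\times\mathrm{id})^*\cP_B$. By flat base change, $\Psi$ therefore sends a sheaf on $Z_j$ to a complex $\alpha_j^{-1}\otimes p^*\mathcal{C}$ with $\mathcal{C}\in D^b(B)$.

Thus the class of $\cF\cong\Psi\Phi(\cF)$ in the Grothendieck group of $A$ is an integral combination of classes of such complexes. The determinant is a homomorphism from this group to $\Pic(A)$. It sends $\cF$ to $\hdet\cF$, because $\cF$ is locally free in codimension one, and it sends $\alpha_j^{-1}\otimes p^*\mathcal{C}$ to $\alpha_j^{-\rank\mathcal{C}}\otimes p^*\det\mathcal{C}$. Since the $\alpha_j$ are torsion, the lemma follows.
\end{proof}

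\begin{lemma}\label{ample}
If $\alpha\otimes p^*\Pic^0(B)\subseteq V^0(A,\cF)$, then there are an ample vector bundle $\cE$ on $B$ and a nonzero morphism $p^*\cE\to\cF\otimes\alpha$.
\end{lemma}

\begin{proof}
Put $\cG=p_*(\cF\otimes\alpha)$. Then $H^0(B,\cG\otimes\beta)\neq0$ for all $\beta\in\hat B$, so $\pr_{2*}(\pr_1^*\cG\otimes\cP_B)\ne0$ by generic base change. For a sufficiently ample $\Theta$ on $\hat B$, the projection formula gives
$$0\ne H^0(B\times\hat B,\pr_1^*\cG\otimes\cP_B\otimes\pr_2^*\Theta)=H^0(B,\cG\otimes\cE^\vee),$$
where $\cE^\vee=R\pr_{1*}(\pr_2^*\Theta\otimes\cP_B)$. The bundle $\cE$ is ample by Theorem \ref{mukai}, and a nonzero map $\cE\to\cG$ is adjoint to the required morphism.
\end{proof}

The next theorem contains the comparison with $V^0$. It also produces the pluricanonical form needed for the comparison with $\kappa(V)$.

\begin{thm}\label{structure}
Let $f\colon X\to A$ be a fibration, with $X$ smooth and $A$ abelian, and suppose that $\cF=f_*\omega_X^{\otimes m}\ne0$ for some $m\ge1$. Then there is a fibration $p\colon A\to B$ of abelian varieties with the following properties.
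\begin{enumerate}
\item[(i)] $\kappa(A,\hdet\cF)=\dim B\ge\dim V^0(A,\cF)$.
\item[(ii)] $H^0(X,\omega_X^{\otimes l}\otimes f^*p^*\cH^{-1})\ne0$ for some $l>0$ and some ample line bundle $\cH$ on $B$.
\item[(iii)] If $m>1$, then $\dim V^0(A,\cF)=\dim B$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{gv}(ii) we can write
$$V^0(A,\cF)=\bigcup_{j=1}^r\alpha_j\otimes p_j^*\Pic^0(B_j),\qquad r\ge1,$$
with $\alpha_j$ torsion and $p_j\colon A\to B_j$ fibrations of abelian varieties. Let $p\colon A\to B$ be the quotient by the identity component of $\bigcap_j\ker p_j$. Every $p_j$ factors through $p$, and $B\to\prod_jB_j$ is finite. In particular, $\dim B\ge\dim V^0(A,\cF)$. Lemma \ref{ample} gives ample bundles $\cE_j$ on $B_j$ and nonzero morphisms
\begin{equation}\label{maps}
p_j^*\cE_j\to\cF\otimes\alpha_j.
\end{equation}

(i) By Theorem \ref{gv}(i) and Lemma \ref{det}, a positive power of $\hdet\cF$ has the form $p^*\cL$. It suffices to show that $\cL$ has positive degree on every curve, for then $\cL$ is ample. So let $\nu\colon C\to A$ be a morphism from a smooth projective curve such that $p\circ\nu$ is nonconstant. We must show that $\deg\nu^*\hdet\cF>0$.

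Choose $j$ such that $p_j\circ\nu$ is nonconstant, so that $\nu^*p_j^*\cE_j$ is ample. We may replace $\nu$ by a general translate. Since $\cF$ is locally free in codimension one, $\nu(C)$ then lies in the locally free locus, and the pullback of \eqref{maps} to $C$ is nonzero. The image of this pullback is a quotient of an ample bundle, so it has positive degree. The cokernel is a quotient of the nef bundle $\nu^*(\cF\otimes\alpha_j)$, so it has nonnegative degree. Hence $\deg\nu^*\hdet\cF=\deg\nu^*(\cF\otimes\alpha_j)>0$.

(ii) Fix ample line bundles $\cH_j$ on $B_j$. Take $k>0$ such that, for all $j$, the bundle $\alpha_j^{\otimes k}$ is trivial and $S^k\cE_j\otimes\cH_j^{-1}$ is globally generated. By adjunction, \eqref{maps} gives a nonzero map $f^*p_j^*\cE_j\to\omega_X^{\otimes m}\otimes f^*\alpha_j$, and hence a nonzero map $f^*p_j^*S^k\cE_j\to\omega_X^{\otimes mk}$. Therefore $\omega_X^{\otimes mk}\otimes f^*p_j^*\cH_j^{-1}$ has a nonzero section. The product of these $r$ sections proves (ii), with $l=rmk$ and with $\cH$ the pullback of $\cH_1\boxtimes\dots\boxtimes\cH_r$ under the finite map $B\to\prod_jB_j$.

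(iii) Put $g=p\circ f$ and $\cH=\cO_B(H)$. Choose
$$D\in|mK_X+f^*\alpha_1|,\qquad E\in|lK_X-g^*H|.$$
Replacing $X$ by a log resolution does not change $\cF$, so we may assume that $D+E$ has simple normal crossing support. As $m>1$, there is a rational $\varepsilon>0$ with $\varepsilon l<m-1$ and $\lfloor\varepsilon E\rfloor=0$. Then
$$\Delta=\frac{m-1-\varepsilon l}{m}D+\varepsilon E\sim_{\Q}(m-1)K_X-\varepsilon g^*H$$
satisfies $0\le\lfloor\Delta\rfloor\le D$. The divisor $M=D-\lfloor\Delta\rfloor$ is thus effective, and $M\sim_{\Q}K_X+\{\Delta\}+\varepsilon g^*H$. For every $\beta\in\Pic^0(B)$, Theorem \ref{kollar} shows that $g_*\cO_X(M)\otimes\beta$ has no higher cohomology. Its $h^0$ is then an Euler characteristic, and so is independent of $\beta$. Consequently
$$h^0(A,\cF\otimes\alpha_1\otimes p^*\beta)\ge h^0(B,g_*\cO_X(M)\otimes\beta)=h^0(X,\cO_X(M))>0.$$
So $V^0(A,\cF)$ contains $\alpha_1\otimes p^*\Pic^0(B)$, which has dimension $\dim B$.
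\end{proof}

We now come to the step in which the smoothness of $f$ is used.

\begin{thm}\label{smooth}
Let $f\colon X\to A$ be a fibration, with $X$ smooth and $A$ abelian. Assume that $f$ is smooth over an open set $V$ with $\codim_A(A\setminus V)\ge2$. If $\cN$ is a nef line bundle on $A$ and $H^0(X,\omega_X^{\otimes l}\otimes f^*\cN^{-1})\neq0$ for some $l>0$, then $\cN$ is numerically trivial.
\end{thm}

\begin{proof}
\emph{Step 1. The cyclic cover.}
The pullback of $\cN$ under multiplication by $l$ differs from $\cN^{\otimes l^2}$ by an element of the divisible group $\Pic^0(A)$, so it has an $l$-th root. After this \'etale base change, and after replacing $\cN$ by the root, we may assume that $(\omega_X\otimes f^*\cN^{-1})^{\otimes l}$ has a nonzero section.

Let $Y$ be a projective resolution of an irreducible component of the associated cyclic cover. We obtain a generically finite surjection $\pi\colon Y\to X$ and, with $g=f\circ\pi$, a nonzero morphism
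$$\sigma\colon\pi^*\omega_X^{-1}\to g^*\cN^{-1}$$
given by the tautological root. Let $U\subseteq V$ be a dense Zariski open set over which $g$ is smooth. Put $X_V=f^{-1}(V)$, $Y_U=g^{-1}(U)$ and $n=\dim X-\dim A$. Fix a K\"ahler form $\lambda$ on $Y$ coming from a projective embedding, and a smooth metric on $\cN$ with curvature form $\rho\ge0$.

\smallskip
\emph{Step 2. A section in the kernel of the Higgs field.}
Since $\omega_A$ is trivial, so is $\Omega^n_{X_V/V}\otimes\omega_X^{-1}$. Denote a trivializing section by $1$. For translation-invariant vector fields $\xi_1,\dots,\xi_k$ on $A$, consider
\begin{equation}\label{class}
c=\theta_{\xi_k}\cdots\theta_{\xi_1}(1)\in H^k(X_V,\Omega^{n-k}_{X_V/V}\otimes\omega_X^{-1}).
\end{equation}
Pull $c$ back to $Y_U$ and apply $\sigma$. The resulting class in $H^k(Y_U,\Omega^{n-k}_{Y_U/U}\otimes g^*\cN^{-1})$ defines a section
$$u_{\xi_1\dots\xi_k}\in H^0(U,R^kg_*\Omega^{n-k}_{Y_U/U}\otimes\cN^{-1}).$$
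The section $u_\emptyset$ obtained for $k=0$ is nonzero, because $\sigma\ne0$ and $\pi$ is generically \'etale. It is primitive, being of type $(n,0)$. By the naturality of $\theta$,
$$u_{\xi_1\dots\xi_k}=\theta_{\xi_k}\cdots\theta_{\xi_1}u_\emptyset.$$
So all these sections are primitive, and they vanish for $k>n$. Choose a nonzero one, $u$, with $k$ maximal. The invariant vector fields span every tangent space, so the Higgs field annihilates $u$.

Put $\varphi=\log\|u\|^2$, where the norm comes from the Hodge metric and the metric on $\cN^{-1}$. If $e$ is a local frame of $\cN$ and $u=u'\otimes e^{-1}$, then $\varphi=\log\|u'\|^2-\log|e|^2$. By Theorem \ref{griffiths}, $\varphi$ is plurisubharmonic on $U$, and
\begin{equation}\label{psh}
\sqrt{-1}\,\partial\bar\partial\varphi\ge\rho\ge0.
\end{equation}

\smallskip
\emph{Step 3. The bound near $V\setminus U$.}
The class \eqref{class} that defines $u$ lives on all of $X_V$. Represent it by a smooth $\bar\partial$-closed $(0,k)$-form with values in $\Omega^{n-k}_{X_V/V}\otimes\omega_X^{-1}$. Using a partition of unity, lift this representative to a smooth $(n-k,k)$-form $\eta$ on $X_V$ with values in $\omega_X^{-1}$. Then
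$$\gamma=\sigma(\pi^*\eta)$$
is a smooth $g^*\cN^{-1}$-valued form on the whole of $g^{-1}(V)$, including the singular fibers of $g$. For $t\in U$, the restriction $\gamma|_{Y_t}$ is $\bar\partial$-closed and represents $u(t)$.

The harmonic representative has the least $L^2$-norm in its Dolbeault class, and restriction to a submanifold does not increase the pointwise norm of a form. Hence
$$\|u(t)\|^2\le\int_{Y_t}|\gamma|^2\,\frac{\lambda^n}{n!}\le\vol(Y_t)\cdot\sup_{Y_t}|\gamma|^2\qquad(t\in U).$$
The volume is independent of $t\in U$, since $\lambda$ is closed. Since $g$ is proper, $|\gamma|$ is bounded over every compact subset of $V$. Thus $\varphi$ is bounded above near every point of $V$.

\smallskip
\emph{Step 4. The maximum principle.}
By Theorem \ref{extension}, $\varphi$ extends plurisubharmonically to $V$, and then to $A$, because $\codim_A(A\setminus V)\ge2$. As $A$ is compact, $\varphi$ is constant, and the constant is finite because $u\neq0$. Now \eqref{psh} gives $\rho=0$ on $U$, hence on $A$.
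\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f_*\omega_X^{\otimes m}\ne0$. Take $p\colon A\to B$, $\cH$ and $l$ as in Theorem \ref{structure}. By parts (i) and (iii) of that theorem, it only remains to prove that $\kappa(V)\ge\dim B$.

Write $A\setminus V=D\cup W$, where $D$ is a reduced divisor, possibly zero, and $\codim_AW\ge2$. There is a fibration $q\colon A\to Q$ of abelian varieties such that $D$ is the pullback of an ample divisor on $Q$. Let $\mu\colon\overline V\to A$ be a log resolution of $A\setminus V$ that is an isomorphism over $V$, with reduced boundary $\Gamma$. Then $K_{\overline V}$ is effective and $\Gamma$ contains the support of $\mu^*D$. Therefore
$$\kappa(V)=\kappa(\overline V,K_{\overline V}+\Gamma)\ge\kappa(A,D)=\dim Q.$$

Let $A'$ be a general fiber of $q$, viewed as an abelian variety, and put $X'=f^{-1}(A')$. Then $A'$ misses $D$ and meets $W$ in codimension at least two. The variety $X'$ is smooth, $\omega_{X'}\cong\omega_X|_{X'}$, and $X'\to A'$ is a fibration that is smooth over $V\cap A'$. The section in Theorem \ref{structure}(ii) does not vanish identically on $X'$. By Theorem \ref{smooth}, the nef line bundle $p^*\cH|_{A'}$ is numerically trivial. Since $\cH$ is ample, $p(A')$ is a point. So $p$ factors through $q$, and $\dim B\le\dim Q\le\kappa(V)$.
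\end{proof}

\end{document}
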